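\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\MM{\mathcal{M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Graded Betti numbers of powers]{Graded Betti numbers of powers of ideals:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using one telescoping sum, we reprove the theorem of Bagheri and Lamei that
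the graded Betti numbers of $MI_1^{t_1}\cdots I_s^{t_s}$ are
quasi-polynomials on finitely many polyhedral regions. We obtain the same
lattice and the same closed regions, and we assume nothing from the theory of
vector partition functions.

For one ideal in a $\ZZ$-graded ring, the regions eventually lie between
consecutive lines. An example shows that the congruence condition printed in
the original statement of this case needs a correction.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a homogeneous ideal in a polynomial ring $S$ over a field $k$. The
free resolutions of the powers $I^t$ behave regularly for large $t$. Kodiyalam
\cite{Ko1} showed that each total Betti number is eventually a polynomial in
$t$. The regularity is eventually linear, by Cutkosky, Herzog and Trung
\cite{CHT} and Kodiyalam \cite{Ko}. Later, Bagheri, Chardin and H\`a
\cite{BCH} described the degrees in which $\tor_\ell^S(I^t,k)$ is nonzero.

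The dimensions of these graded components were described by Bagheri and Lamei
\cite{BL}. For a $\ZZ$-grading the answer is as follows.

\medskip
\noindent\textbf{Theorem} (See Theorem \ref{one}).
\emph{Let $I\neq0$, let $E$ be the set of degrees of its minimal generators,
and let
$$\Lambda=\{(\mu,t)\in\ZZ^2\mid e'-e\text{ divides }\mu-et
\text{ for all }e<e'\text{ in }E\}.$$
There are linear functions $L_0,\dots,L_m$ with slopes in $E$ such that, for
$t\gg0$, one has $L_0(t)<\dots<L_m(t)$, and $\dim_k\tor_\ell^S(I^t,k)_\mu$ is
zero unless $L_0(t)\le\mu\le L_m(t)$. For $L_{i-1}(t)\le\mu\le L_i(t)$ it is
given by a polynomial in $(\mu,t)$ that depends only on $\ell$, $i$ and the
class of $(\mu,t)$ modulo $\Lambda$.}
\medskip

The main theorem of that paper, \cite[Theorem 4.3]{BL}, allows a module,
several ideals and a $\ZZ^p$-grading. It specifies both the lattice of periods
and the hyperplanes that bound the regions. We prove it, with these data, as
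Theorem \ref{general}. Two details of the printed statements cannot be taken
literally. The inequalities defining the regions must be allowed either sign,
as they are in the original proof (Remark \ref{compare}). Also,
\cite[Theorem 4.6]{BL} replaces the class modulo $\Lambda$ by the residue of a
single linear form, and that version is false (Example \ref{counter}).

The proof in \cite{BL} writes the Betti numbers as a combination of translates
of a vector partition function. We keep this short reduction, whose algebraic
part comes from \cite{Ko1,BCH}. The difficulty lies in the result quoted next,
that a partition function is a quasi-polynomial on each closed chamber. It is
due to Blakley \cite{B}, Dahmen and Micchelli \cite{DM}, and Sturmfels
\cite{St}. There are proofs by residue formulas \cite{BV,SV}, and an elementary
proof of a stronger statement by decomposing a space of functions defined by
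difference equations \cite{DPV}.

The arguments closest to ours are the inductions on the number of vectors of
D'Alessandro, Intrigila and Varricchio \cite{DIV} and of Milev
\cite[Section 5]{Mi}. Adding a vector amounts to summing along a ray. When the
ray is followed through all the chambers, these have to be subdivided, and
unwanted walls appear. Milev removes them by a second argument, based on
multivariate partial fractions.

Our contribution is an induction hypothesis for which nothing has to be
subdivided: \emph{the partition function is a sum of terms, each supported on
one simplicial cone and quasi-polynomial there for the lattice of that cone.}
A ray enters and leaves such a cone at most once. The sum along it therefore
telescopes, and the end terms are again of the same kind. This one computation
gives the walls and the lattice together. Sums indexed by bases are familiar
from \cite{BV,SV}, so it is the proof, rather than the formula, that we put
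forward. We avoid boundary cases by a small generic translation, a device
taken from Beck and Sottile \cite{BS}. Beyond elementary convexity, we use only
Hilbert's basis and syzygy theorems and the Koszul complex.

Section 2 fixes notation. Section 3 contains the induction, and Section 4
applies it to Betti numbers.

\section{Preliminaries}

\subsection{Hilbert functions}
Let $v_1,\dots,v_n\in\ZZ^d$ span $\RR^d$, and assume that some linear form is
positive on all of them. Repetitions are allowed. Grade $R=k[T_1,\dots,T_n]$ by
$\deg T_i=v_i$. Its Hilbert function is the \emph{vector partition function}
$$\varphi(u)=\#\{\lambda\in\NN^n\mid\lambda_1v_1+\dots+\lambda_nv_n=u\},
\qquad u\in\ZZ^d.$$
A finitely generated graded $R$-module $B$ has a finite minimal graded free
resolution \cite[Chapter 8]{MS}. Counting dimensions in degree $\xi$ gives the
finite sum
\begin{equation}\label{euler}
\dim_kB_\xi=\sum_{j,\gamma}(-1)^j\dim_k\tor_j^R(B,k)_\gamma\;
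\varphi(\xi-\gamma).
\end{equation}

\subsection{Cones and walls}
For $\sigma\subseteq\{1,\dots,n\}$ put
$$P_\sigma=\sum_{i\in\sigma}\RR_{\ge0}v_i,\qquad
\Lambda_\sigma=\sum_{i\in\sigma}\ZZ v_i,$$
and let $P=P_{\{1,\dots,n\}}$. We call $\sigma$ a \emph{basis} if
$(v_i)_{i\in\sigma}$ is a basis of $\RR^d$, and we set
$$\Lambda=\bigcap_{\sigma\text{ basis}}\Lambda_\sigma.$$

\begin{definition}
A \emph{wall} is a linear hyperplane spanned by some of the $v_i$. A point is
\emph{generic} if it lies on no wall. We write $\HH$ for the finite set of
primitive integral linear forms whose kernel is a wall. Thus $\HH=-\HH$.
\end{definition}

The cone $P$, and the cone $P_\sigma$ of any basis, are defined by inequalities
$H\ge0$ with $H\in\HH$. By Carath\'eodory's theorem, $P$ is the union of the
cones of the bases. Any subfamily of the $v_i$ that does not span $\RR^d$ lies
in a wall. Hence, if $\#\sigma=d$ and $P_\sigma$ contains a generic point, then
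$\sigma$ is a basis, and all coordinates of the point in this basis are
positive.

\subsection{Quasi-polynomials}
Let $\Gamma\subseteq\ZZ^d$ be a subgroup of finite index.

\begin{definition}
A function $\ZZ^d\to\QQ$ is a \emph{$\Gamma$-quasi-polynomial} if it agrees on
each coset of $\Gamma$ with a polynomial with rational coefficients.
\end{definition}

These functions form a ring that is stable under translation by $\ZZ^d$.

\begin{lemma}\label{anti}
For every $\Gamma$-quasi-polynomial $q$ and every nonzero $v\in\ZZ^d$, there is
a $\Gamma$-quasi-polynomial $Q$ with $Q(u)-Q(u-v)=q(u)$.
\end{lemma}

\begin{proof}
Choose $N\ge1$ with $Nv\in\Gamma$. The operator $g(x)\mapsto g(x)-g(x-Nv)$ is
surjective on polynomials: in coordinates where $Nv$ is the first unit vector,
it is the usual difference operator in one variable. Working on each coset, we
find a $\Gamma$-quasi-polynomial $G$ with $G(u)-G(u-Nv)=q(u)$. Take
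$Q(u)=\sum_{j=0}^{N-1}G(u-jv)$.
\end{proof}

\section{Hilbert functions of non-standard multigraded rings}

Let $\eps\in\RR^d$ be such that all points of $\eps+\ZZ^d$ are generic. For a
basis $\sigma$ and $u\in\ZZ^d$, put
$$\chi_\sigma(u)=\begin{cases}1&\text{if }u+\eps\in P_\sigma,\\
0&\text{otherwise.}\end{cases}$$
A \emph{$\sigma$-term} is a function $q\chi_\sigma$, where $q$ is a
$\Lambda_\sigma$-quasi-polynomial. The next lemma is the main step of the
paper.

\begin{lemma}\label{ray}
Let $f$ be a $\sigma$-term and let $r\notin\sigma$. Then the function
$u\mapsto\sum_{j\ge0}f(u-jv_r)$ is a sum of $\tau$-terms, for bases
$\tau\subseteq\sigma\cup\{r\}$.
\end{lemma}

\begin{proof}
Write $f=q\chi_\sigma$ and $v=v_r=\sum_{i\in\sigma}c_iv_i$. Take $Q$ from Lemma
\ref{anti}, with $\Gamma=\Lambda_\sigma$. For $i\in\sigma$, the set
$\sigma_i=(\sigma\setminus\{i\})\cup\{r\}$ is a basis exactly when $c_i\ne0$.
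In that case let $\theta_i(u)$ be the coefficient of $v$ when $u+\eps$ is
written in the basis $\sigma_i$, and put
$$Q_i(u)=Q\bigl(u-\lceil\theta_i(u)\rceil v\bigr).$$
If we add $\lambda+jv$ to $u$, with $\lambda\in\Lambda_{\sigma\setminus\{i\}}$
and $j\in\ZZ$, then $\theta_i(u)$ increases by $j$, and the argument of $Q$
increases by $\lambda$. So on each coset of $\Lambda_{\sigma_i}$ this argument
is an affine function of $u$ with values in one coset of $\Lambda_\sigma$.
Hence $Q_i$ is a $\Lambda_{\sigma_i}$-quasi-polynomial, and it suffices to show
that
\begin{equation}\label{tele}
\sum_{j\ge0}f(u-jv)=Q(u)\chi_\sigma(u)
-\sum_{i:\,c_i\ne0}\sgn(c_i)\,Q_i(u)\chi_{\sigma_i}(u).
\end{equation}

Fix $u$ and follow the ray $u+\eps-\theta v$, $\theta\ge0$. It meets the facet
$P_{\sigma\setminus\{i\}}$ of $P_\sigma$ if and only if
$u+\eps\in P_{\sigma_i}$. As $u+\eps$ is generic, this means that $c_i\ne0$ and
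$\chi_{\sigma_i}(u)=1$. The ray then crosses the facet in its relative
interior, at time $\theta_i(u)>0$. It enters $P_\sigma$ there if $c_i<0$, and
leaves if $c_i>0$. The time $\theta_i(u)$ is not an integer, because
$\eps+\ZZ^d$ meets no wall.

If the ray misses $P_\sigma$, both sides of \eqref{tele} are zero. Otherwise it
lies in $P_\sigma$ for $\theta$ in an interval $[\alpha,\omega]$, which is
bounded because some linear form is positive on all the $v_i$. Since
$\omega\notin\ZZ$, the left side of \eqref{tele} equals
$$\sum_{j=\lceil\alpha\rceil}^{\lceil\omega\rceil-1}q(u-jv)
=Q\bigl(u-\lceil\alpha\rceil v\bigr)-Q\bigl(u-\lceil\omega\rceil v\bigr).$$
The first term is $Q(u)$ if the ray starts in $P_\sigma$, and otherwise it is
$Q_i(u)$ for the facet of entry. The subtracted term is $Q_i(u)$ for the facet
of exit. No other facet is met, so this is the right side of \eqref{tele}.
\end{proof}

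\begin{proposition}\label{sum}
Let $w\in P$ be generic, and let $\eps$ be a sufficiently small positive
multiple of $w$. Then all points of $\eps+\ZZ^d$ are generic, and there are
$\Lambda_\sigma$-quasi-polynomials $q_\sigma$ such that
$$\varphi=\sum_{\sigma\text{ \rm basis}}q_\sigma\chi_\sigma
\quad\text{on all of }\ZZ^d.$$
\end{proposition}

\begin{proof}
The first claim holds because $0<|H(\eps)|<1$ for all $H\in\HH$. Renumber the
vectors so that $\rho=\{1,\dots,d\}$ is a basis with $w\in P_\rho$, and let
$\varphi_r$ be the partition function of $v_1,\dots,v_r$. The coordinates of
$\eps$ in the basis $\rho$ lie strictly between $0$ and $1$. Hence $\varphi_d$
is the product of $\chi_\rho$ and the indicator function of $\Lambda_\rho$,
which is a $\rho$-term. For $r>d$ we have
$\varphi_r(u)=\sum_{j\ge0}\varphi_{r-1}(u-jv_r)$. By Lemma \ref{ray} and
induction, $\varphi_r$ is a sum of $\sigma$-terms for bases
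$\sigma\subseteq\{1,\dots,r\}$.
\end{proof}

We now put this in the form needed for closed regions, which may touch $P$
from outside.

\begin{proposition}\label{region}
Let $\Delta\subseteq\RR^d$ be a convex set that is contained in a translate of
$P$ and lies on one closed side of each wall. Then $\varphi$ agrees on
$\Delta\cap\ZZ^d$ with a $\Lambda$-quasi-polynomial.
\end{proposition}

\begin{proof}
Since $\varphi$ vanishes outside $P$, we may assume that $K=\Delta\cap P$ is
not empty. Let $z$ be a point in its relative interior. Choose a generic
$w\in P$ so close to $z$ that $H(w)>0$ implies $H(z)\ge0$, for $H\in\HH$. If
$H(w)>0$, then $H\ge0$ on all of $K$. Indeed, the only other possibility is
$H\le0$ on $K$, and then $H$ attains its maximum $0$ at $z$ and so vanishes on
$K$.

Apply Proposition \ref{sum} to $w$. For $u\in K$, we have just seen that
$u+\eps$ and $w$ lie strictly on the same side of every wall. So $\varphi$
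agrees on $K\cap\ZZ^d$ with the $\Lambda$-quasi-polynomial
$q=\sum_{\sigma:\,w\in P_\sigma}q_\sigma$.

Among the forms of $\HH$ that define $P$, let $\HH'$ consist of those that take
a negative value on $\Delta$. By hypothesis there is an integer $N\ge1$ with
$-N\le H\le0$ on $\Delta$ for all $H\in\HH'$. Therefore
$$\varphi(u)=q(u)\prod_{H\in\HH'}\prod_{j=1}^N\Bigl(1+\frac{H(u)}{j}\Bigr)
\qquad\text{for }u\in\Delta\cap\ZZ^d,$$
because the double product is $1$ if $u\in P$ and $0$ otherwise.
\end{proof}

\section{Betti numbers of powers of ideals}

\subsection{The general case}
Let $S=k[y_1,\dots,y_h]$ be positively $\ZZ^p$-graded, and let $M$ be a
finitely generated graded $S$-module. Let $I_1,\dots,I_s$ be nonzero ideals,
where $I_i$ is generated by finitely many homogeneous elements $f_{i,j}$. Put
$d=p+s$ and
$$\beta_\ell(\mu,t)=\dim_k\tor_\ell^S(MI_1^{t_1}\cdots I_s^{t_s},k)_\mu
\qquad(\mu\in\ZZ^p,\ t\in\NN^s),$$
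and extend $\beta_\ell$ by zero to $\ZZ^d$.

Let $R=k[T_{i,j}]$, with $\deg T_{i,j}=(\deg f_{i,j},\mathbf e_i)$, where
$\mathbf e_i$ is the $i$-th unit vector. The definitions in \cite{BL} require
these degrees to span $\RR^d$. If they do not, we adjoin to $R$ variables of
degrees $(\mathbf e_1,0),\dots,(\mathbf e_p,0)$, which will act as zero. In
both cases the form $\sum t_i+\delta\sum\mu_j$ is positive on the degrees of
the variables for small $\delta>0$. We take these degrees as the vectors
$v_1,\dots,v_n$, which defines $P$, $\HH$ and $\Lambda$.

Let $T_{i,j}$ act on $\MM=\bigoplus_{t\in\NN^s}MI_1^{t_1}\cdots I_s^{t_s}$ by
multiplying by $f_{i,j}$ and raising $t_i$ by one. Then $\MM$ is a finitely
generated graded module over the Noetherian ring $S\otimes_kR$. The same is
true of its Koszul homology
$$B_\ell=H_\ell(y_1,\dots,y_h;\MM)=\tor_\ell^S(\MM,k).$$
The $y_i$ annihilate $B_\ell$, so $B_\ell$ is finitely generated over $R$. Its
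Hilbert function is $\beta_\ell$, and $B_\ell=0$ for $\ell>h$. In particular,
the set of degrees
$$\Sigma=\bigcup_{\ell,j}\supp_{\ZZ^d}\tor_j^R(B_\ell,k)$$
is finite.

\begin{theorem}\label{general}
There are finitely many closed convex polyhedra $\Delta\subseteq\RR^d$ of
dimension $d$, with disjoint interiors, such that:
\begin{itemize}
\item[(i)] each $\Delta$ is defined by inequalities $H(\mu,t)\ge H(\gamma)$
with $H\in\HH$ and $\gamma\in\Sigma$;
\item[(ii)] every $\beta_\ell$ vanishes outside their union;
\item[(iii)] for every $\ell$ and every $\Delta$, the function $\beta_\ell$
agrees on $\Delta\cap\ZZ^d$ with a $\Lambda$-quasi-polynomial.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{euler}, there are integers $c_{\ell,\gamma}$ with
\begin{equation}\label{betti}
\beta_\ell(\xi)=\sum_{\gamma\in\Sigma}c_{\ell,\gamma}\,\varphi(\xi-\gamma).
\end{equation}
Cut $\RR^d$ by the hyperplanes $\gamma+W$, where $\gamma\in\Sigma$ and $W$ is a
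wall. Each $\gamma+P$ is a union of closed $d$-dimensional cells of this
arrangement. Take as the polyhedra $\Delta$ all the cells that occur in these
unions. Then (i) is clear, and (ii) follows from \eqref{betti}. Proposition
\ref{region} applies to $\Delta-\gamma$ for every $\gamma\in\Sigma$, so
\eqref{betti} also gives (iii).
\end{proof}

\begin{remark}\label{compare}
The lattice $\Lambda$ and the set $\Sigma$ are those of
\cite[Section 4.1]{BL}. The linear forms used there define the facets of the
chambers, which are the components of $P$ minus the boundaries of the cones of
the bases. The kernels of those forms are exactly the walls, so our polyhedra
are the regions constructed in the proof of \cite[Proposition 4.1]{BL}.

They are called cones in \cite[Theorem 4.3]{BL}, but strips occur among them,
and both signs of each form are needed. For example, take $M=S$ and
$I=(y_1,y_2^2)$ in the standard graded ring $k[y_1,y_2]$. There is one chamber
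and $\Lambda=\ZZ^2$. If only the two forms that are nonnegative on $P$ were
allowed, a region containing the origin would contain $P$. But $\beta_1$ is not
a polynomial on $P$: it is $0$ at the origin, and $1$ for
$t+2\le\mu\le2t+1$.
\end{remark}

\subsection{The case of one ideal in a \texorpdfstring{$\ZZ$}{Z}-graded ring}
Now let $p=s=1$ and $I=I_1$. Use minimal generators of $I$, and let $E$ be the
set of their degrees. The walls are the lines $\mu=et$ for $e\in E$, together
with the line $t=0$ when $\#E=1$. In all cases
$$\Lambda=\{(\mu,t)\in\ZZ^2\mid e'-e\text{ divides }\mu-et
\text{ for all }e<e'\text{ in }E\}.$$

\begin{theorem}\label{one}
There are integers $t_0\ge0$ and $m\ge1$, functions $L_i(t)=a_it+b_i$ with
$a_i\in E$ and $b_i\in\ZZ$ for $0\le i\le m$, and polynomials
$Q_{\ell,i,\tau}\in\QQ[x,y]$ for $1\le i\le m$ and $\tau\in\ZZ^2/\Lambda$, such
that for all $\ell$ and all $t\ge t_0$:
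\begin{itemize}
\item[(i)] $L_0(t)<L_1(t)<\dots<L_m(t)$;
\item[(ii)] $\tor_\ell^S(MI^t,k)_\mu=0$ unless $L_0(t)\le\mu\le L_m(t)$;
\item[(iii)] $\dim_k\tor_\ell^S(MI^t,k)_\mu=Q_{\ell,i,\tau}(\mu,t)$ whenever
$L_{i-1}(t)\le\mu\le L_i(t)$ and $(\mu,t)\in\tau$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider the functions $e(t-t')+\mu'$, where $e\in E$ and
$(\mu',t')\in\Sigma\cup\{(0,0),(1,0)\}$. The two extra points only ensure that
$m\ge1$. List the distinct functions as $L_0,\dots,L_m$, ordered by slope and
then by constant term. Choose $t_0$ larger than every $t'$ and so large that
(i) holds.

The module $B_\ell$ is generated in degrees belonging to $\Sigma$, and only
variables of degree $(e,1)$ with $e\in E$ act nontrivially on it. This gives
(ii).

The convex set $\Delta=\{t\ge t_0,\ L_{i-1}(t)\le\mu\le L_i(t)\}$ is the sum of
a segment and a subcone of $P$, so it lies in a translate of $P$. It also lies
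on one closed side of $\gamma+W$ for each $\gamma\in\Sigma$ and each wall $W$.
Now (iii) follows from \eqref{betti} and Proposition \ref{region}, applied to
the sets $\Delta-\gamma$.
\end{proof}

Let $D$ be the least common multiple of the differences $e'-e$ for $e<e'$ in
$E$, with $D=1$ if $\#E=1$. Then $D\ZZ^2\subseteq\Lambda$, so the class $\tau$
in (iii) is determined by the residues of $a_it-\mu$ and of $t$ modulo $D$.
Only the first residue appears in \cite[Theorem 4.6]{BL}. It suffices when
$\#E\le2$. Our last example shows that it does not suffice in general, however
the lines and $D$ are chosen.

\begin{example}\label{counter}
Let $I=(y_1,y_2^2,y_3^3,y_4^4)$ in the standard graded ring $k[y_1,\dots,y_4]$,
and let $M=S$. The products of $t$ generators of $I$ generate $I^t$ minimally.
So $\beta_0(\mu,t)$ counts the partitions of $\mu-t$ into at most $t$ parts of
size at most $3$. It is the coefficient of $z^{\mu-t}$ in the Gaussian binomial
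coefficient
$$\frac{(1-z^{t+1})(1-z^{t+2})(1-z^{t+3})}{(1-z)(1-z^2)(1-z^3)}.$$
For $2t\le\mu\le3t$ we may replace the numerator by $1-z^{t+1}(1+z+z^2)$.
Partial fractions in $z$ then give
\begin{align*}
\beta_0(\mu,t)={}&\frac{(\mu-t+3)^2}{12}-\frac{(\mu-2t+1)^2}{4}+\frac1{36}\\
&+\frac{(-1)^{\mu-t}+(-1)^\mu}{8}+\frac29\cos\frac{2\pi(\mu-t)}{3}.
\end{align*}

Take any lines with integer slopes that satisfy (i) and (ii). For large $t_1$,
the set $\Omega=\{t\ge t_1,\ 9t/4\le\mu\le11t/4\}$ meets none of them. As
$\beta_0>0$ on $\Omega\cap\ZZ^2$, it lies between two consecutive lines. Let
$a$ and $D\ge1$ be arbitrary integers. The congruence $at-\mu\equiv0\pmod D$
holds on both of the cosets $6D\ZZ^2$ and $(3a,3)+6D\ZZ^2$. The second line of
the formula equals $\frac14+\frac29$ on the first coset and $\frac29$ on the
second. Each coset meets $\Omega$ in a Zariski dense subset of the plane, so no
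single polynomial gives $\beta_0$ on both.
\end{example}

\begin{thebibliography}{BCH}

\bibitem[BCH]{BCH} A. Bagheri, M. Chardin and H. T. H\`a, \emph{The eventual
shape of Betti tables of powers of ideals}, Math. Res. Lett. \textbf{20}
(2013), 1033--1046.

\bibitem[BL]{BL} A. Bagheri and K. Lamei, \emph{Graded Betti numbers of powers
of ideals}, arXiv:1308.0943.

\bibitem[BS]{BS} M. Beck and F. Sottile, \emph{Irrational proofs for three
theorems of Stanley}, European J. Combin. \textbf{28} (2007), 403--409.

\bibitem[B]{B} G. R. Blakley, \emph{Combinatorial remarks on partitions of a
multipartite number}, Duke Math. J. \textbf{31} (1964), 335--340.

\bibitem[BV]{BV} M. Brion and M. Vergne, \emph{Residue formulae, vector
partition functions and lattice points in rational polytopes}, J. Amer. Math.
Soc. \textbf{10} (1997), 797--833.

\bibitem[CHT]{CHT} S. D. Cutkosky, J. Herzog and N. V. Trung, \emph{Asymptotic
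behaviour of the Castelnuovo--Mumford regularity}, Compositio Math.
\textbf{118} (1999), 243--261.

\bibitem[DM]{DM} W. Dahmen and C. A. Micchelli, \emph{The number of solutions
to linear Diophantine equations and multivariate splines}, Trans. Amer. Math.
Soc. \textbf{308} (1988), 509--532.

\bibitem[DIV]{DIV} F. D'Alessandro, B. Intrigila and S. Varricchio,
\emph{Quasi-polynomials, linear Diophantine equations and semi-linear sets},
Theoret. Comput. Sci. \textbf{416} (2012), 1--16. See also arXiv:0807.0718.

\bibitem[DPV]{DPV} C. De Concini, C. Procesi and M. Vergne, \emph{Vector
partition functions and generalized Dahmen--Micchelli spaces},
arXiv:0805.2907.

\bibitem[K1]{Ko1} V. Kodiyalam, \emph{Homological invariants of powers of an
ideal}, Proc. Amer. Math. Soc. \textbf{118} (1993), 757--764.

\bibitem[K2]{Ko} V. Kodiyalam, \emph{Asymptotic behaviour of
Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. \textbf{128} (2000),
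407--411.

\bibitem[Mi]{Mi} T. Milev, \emph{Computing vector partition functions},
arXiv:2302.06894. An earlier version is arXiv:0910.4675.

\bibitem[MS]{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative
Algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[St]{St} B. Sturmfels, \emph{On vector partition functions}, J. Combin.
Theory Ser. A \textbf{72} (1995), 302--309.

\bibitem[SV]{SV} A. Szenes and M. Vergne, \emph{Residue formulae for vector
partitions and Euler--MacLaurin sums}, Adv. in Appl. Math. \textbf{30} (2003),
295--342.

\end{thebibliography}

\end{document}
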